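\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}

\begin{document}

\title[Spaces of H\"older actions on $1$-manifolds]{On the connectedness of spaces of H\"older actions on $1$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the actions of a finitely generated virtually nilpotent group $\Gamma$ on the interval or the circle by orientation-preserving diffeomorphisms with $\alpha$-H\"older derivative. We prove that every such action is joined to an action by isometries by a path of $C^{1+\alpha}$ actions which is continuous in the $C^{1+\beta}$-topology, for an explicit $\beta>0$ depending only on $\alpha$ and the growth degree of $\Gamma$. We deduce that the space of $C^{1+\alpha}$ actions of $\Z^d$ is path-connected in this topology. We show that one cannot take $\beta=\alpha$: for $d\geq 2$ and $\alpha<1$, the same space has isolated points in the $C^{1+\alpha}$-topology.
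\end{abstract}

\maketitle

\section{Introduction}

Our aim is to decide whether commuting diffeomorphisms with H\"older continuous derivative can be deformed to isometries through commuting diffeomorphisms of the same kind. We work on the interval $I=[0,1]$ and on the circle $\Sone=\R/\Z$, we write $M$ for either of them, and all maps of $M$ preserve orientation.

The topology has to be specified with some care. The group $\Diff_+^{1+\alpha}(M)$ is not a topological group for its own norm, since left translations need not be continuous (see \cite{EN26}). So we consider the $C^{1+\beta}$-topology on the space of $C^{1+\alpha}$ actions for all $\beta\leq\alpha$. The answer turns out to be positive for small $\beta>0$, and negative for $\beta=\alpha<1$.

\subsection{Context for Intermediate Regularity}

In the 1970s Rosenberg asked whether the space of smooth actions of $\Z^2$ on the circle is locally path-connected. This led to the problem of connectedness of the space of $\Z^d$ actions in each regularity class; we refer to \cite{EN21}, \cite{EN23} for the history. The space of actions by homeomorphisms is path-connected \cite{EN21}. Navas \cite{Na14} proved path-connectedness in class $C^1$, for $\Z^d$ on the circle and for all finitely generated nilpotent groups on the interval. Eynard-Bontemps and Navas \cite{EN23} proved it for $\Z^d$ in the class $C^{1+\mathrm{ac}}$ of diffeomorphisms with absolutely continuous derivative. On the interval, connectedness is also known in class $C^\infty$ \cite{BE} and in class $C^2$ \cite{EN21}.

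These results leave out the H\"older classes between $C^1$ and $C^2$, which neither contain nor are contained in $C^{1+\mathrm{ac}}$. We know of no earlier connectedness theorem for them, and the actions to be deformed are much more varied there. The theorems of Denjoy and Kopell, which describe abelian actions of class $C^{1+\mathrm{ac}}$, both fail \cite{DKN}. Non-abelian nilpotent groups appear \cite{EK}. Indeed, by a theorem of Parkhe \cite{Pa}, every action by homeomorphisms of a finitely generated nilpotent group of growth degree $d$ is conjugate to a $C^{1+\alpha}$ action for each $\alpha<1/d$.

The basic tool in \cite{Na14} and \cite{EN21} is conjugation by a diffeomorphism whose log-derivative is an average of the functions $\log g'$ over a large finite subset of the group. This controls the supremum and the total variation of the new log-derivatives, because those quantities do not depend on a parametrization of $M$. A H\"older constant does depend on it. The averaged conjugacy may shrink some intervals by a factor that is super-polynomial in the size of the averaging set, and then the H\"older bounds one obtains are of no use.

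\subsection{Main Results}

Let $\Gamma$ be a finitely generated virtually nilpotent group, and let $\rho$ be an action of $\Gamma$ on $M$. We write $\rho^{\iso}$ for the trivial action if $M=I$, and for the action by rotations having the same rotation numbers as $\rho$ if $M=\Sone$. For $0<\alpha\leq 1$ and $d\geq 0$ we set
\[
\beta_0(\alpha,d)=\frac{\alpha^2}{\alpha+(1+\alpha)(1+d\alpha)}.
\]

\begin{thm}[see Theorem \ref{thm_main}]
Let $\Gamma$ have growth degree $d$, and let $0<\beta<\beta_0(\alpha,d)$. Every $C^{1+\alpha}$ action $\rho$ of $\Gamma$ on $M$ is joined to $\rho^{\iso}$ by a path of $C^{1+\alpha}$ actions which is continuous in the $C^{1+\beta}$-topology.
\end{thm}

No assumption is made on the dynamics of $\rho$, and no regularity is lost along the path; only the topology is weakened. The theorem determines the path components.

\begin{cor}[see Corollary \ref{cor_main}]
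For $0<\beta<\beta_0(\alpha,d)$, the space of $C^{1+\alpha}$ actions of $\Z^d$ on $M$ is path-connected in the $C^{1+\beta}$-topology. The same holds for every finitely generated virtually nilpotent group of growth degree $d$ if $M=I$. For such a group and $M=\Sone$, the path components correspond to the components of $\Hom(\Gamma,\Sone)$.
\end{cor}

In particular, any two actions of $\Z^d$ by diffeomorphisms with H\"older derivative, of whatever exponents, are joined by a path which is continuous in a H\"older topology. The full $C^{1+\alpha}$-topology behaves differently.

\begin{thm}[see Theorem \ref{thm_isolated}]
For $0<\alpha<1$ and $d\geq2$, the space of $C^{1+\alpha}$ actions of $\Z^d$ on $M$ has isolated points in the $C^{1+\alpha}$-topology. In particular it is not connected.
\end{thm}

We do not claim that $\beta_0$ is optimal, and the range $\beta_0\leq\beta<\alpha$ remains open. Nor do we address Rosenberg's original local question.

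Call $p\in M$ a \emph{hyperbolic fixed point} of an action if some group element $g$ satisfies $g(p)=p$ and $g'(p)\neq1$. The heart of the paper is the following statement, whose $C^1$ version is due to Navas \cite{Na14}.

\begin{thm}[see Theorem \ref{thm_conj}]
Let $\Gamma$ have growth degree $d$, and let $0<\beta<\beta_0(\alpha,d)$. A $C^{1+\alpha}$ action $\rho$ of $\Gamma$ has $C^{1+\alpha}$-conjugates converging to $\rho^{\iso}$ in the $C^{1+\beta}$-topology if and only if it has no hyperbolic fixed point.
\end{thm}

So, for example, a $C^{1+\alpha}$ Denjoy counterexample can be conjugated as close as we like to a rotation in a H\"older topology. The new ingredient is the conjugacy in formula \eqref{eq_u} below. Its log-derivative is a \emph{maximum} of the functions $\log g'$, each cut off by a ceiling which decreases slowly with the word length of $g$. Taking a maximum keeps intervals from shrinking too much, and the ceiling makes the maximum almost invariant.

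\section{Notation and Preliminaries}

\subsection{H\"older Functions and Spaces of Actions}

Fix $0<\alpha\leq1$. Arcs of $\Sone$ count as intervals, and $|J|$ is the length of an interval $J$. For a real function $u$ on $M$, or on an interval of $M$, we write $\|u\|$ for the supremum norm, $\osc_J u=\sup_J u-\inf_J u$, and
\[
[u]_\alpha=\sup_J\frac{\osc_J u}{|J|^\alpha}.
\]
We will use three elementary facts. First, $[uv]_\alpha\leq\|u\|[v]_\alpha+[u]_\alpha\|v\|$. Second, for $0<\beta<\alpha$,
\begin{equation}\label{eq_interp}
[u]_\beta\leq(2\|u\|)^{1-\beta/\alpha}\,[u]_\alpha^{\beta/\alpha}.
\end{equation}
Third, suppose $u$ vanishes outside a disjoint family of closed intervals and on their boundaries relative to $M$, and has seminorm at most $C$ on each of them. Then $[u]_\alpha\leq 2C$ on $M$. We refer to this as \emph{gluing}.

For a $C^1$ diffeomorphism $f$ put $\ell_f=\log f'$, so that $\ell_{gf}=\ell_g\circ f+\ell_f$. The group $\Diff_+^{1+\alpha}(M)$ consists of those $f$ with $[\ell_f]_\alpha<\infty$. For $0<\beta\leq\alpha$, its $C^{1+\beta}$-topology is given by the metric
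\[
\Delta_\beta(f,g)=\sup_{x\in M}\dist(f(x),g(x))+\|\ell_f-\ell_g\|+[\ell_f-\ell_g]_\beta.
\]
A $C^{1+\alpha}$ \emph{action} of $\Gamma$ is a homomorphism $\rho:\Gamma\to\Diff_+^{1+\alpha}(M)$, and actions converge when their values at each element of $\Gamma$ do. When the action is understood we write $g$ for $\rho(g)$.

Fix a finite symmetric generating set $S$ of $\Gamma$. We say that a path $(\rho_t)$ of $C^{1+\alpha}$ actions is \emph{bounded} if it is continuous in the $C^1$-topology, and $[\ell_{\rho_t(s)}]_\alpha$ is a locally bounded function of $t$ for each $s\in S$. By the chain rule and \eqref{eq_interp}, a bounded path is continuous in the $C^{1+\beta}$-topology for every $\beta<\alpha$.

\subsection{Conjugating by a Density}

To a bounded Borel function $u$ on $M$ we associate the measure $m_u=e^u\,dx$ and the bi-Lipschitz homeomorphism
\[
h_u(x)=\frac{m_u([0,x])}{m_u(M)}.
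\]
On $I$, the map $u\mapsto h_u$ identifies $C[0,1]$ modulo constants with $\Diff^1_+(I)$ (see \cite[Lemma 3.1]{Co}). We will choose all our bi-Lipschitz conjugacies in this linear coordinate. If $[u]_\alpha<\infty$, then $h_u\in\Diff_+^{1+\alpha}(M)$.

For a diffeomorphism $f$ put $f^*u=u\circ f+\ell_f$. Then $f^*\ell_g=\ell_{gf}$. Moreover $f^*$ commutes with suprema, minima, convex combinations, and the addition of constants.

\begin{lemma}\label{lemma_density}
\begin{enumerate}
\item If $c=f^*u-u$ is continuous, then $h_ufh_u^{-1}$ is a $C^1$ diffeomorphism with log-derivative $c\circ h_u^{-1}$.
\item Let $\rho$ be a $C^{1+\alpha}$ action. Suppose $t\mapsto u_t$ is continuous for the supremum norm, and $[s^*u_t-u_t]_\alpha$ is locally bounded in $t$ for each $s\in S$. Then $(h_{u_t}\rho h_{u_t}^{-1})$ is a bounded path.
\end{enumerate}
\end{lemma}

\begin{proof}
A change of variables gives $m_u(f(J))=\int_Je^c\,dm_u$ for every interval $J$, which proves (1). In (2), the maps $h_{u_t}^{\pm1}$ depend continuously on $t$ in the uniform topology and have locally bounded Lipschitz constants. So (2) follows from (1).
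\end{proof}

\subsection{Nilpotent Groups}

From now on $\Gamma$ is finitely generated and virtually nilpotent. Let $|g|$ be the word length with respect to $S$, and let $B_L=\{g\in\Gamma:|g|\leq L\}$. By the theorem of Bass and Guivarc'h \cite{Ba}, there are an integer $d\geq 0$, the \emph{growth degree}, and a constant $C$ such that
\begin{equation}\label{eq_growth}
C^{-1}L^d\leq \#B_L\leq CL^d\qquad\text{for all }L\geq 1/2.
\end{equation}
Since $\Gamma$ is amenable, the rotation number is a homomorphism on every action of $\Gamma$ on $\Sone$ (see \cite{Na11}). So $\rho^{\iso}$ is indeed an action.

Recall that all subgroups of $\Gamma$ are finitely generated. We include a proof of the following standard fact.

\begin{lemma}\label{lemma_normalizer}
Let $H$ be a subgroup of infinite index in a finitely generated nilpotent group. Then $H$ has infinite index in its normalizer.
\end{lemma}

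\begin{proof}
Let $(Z_i)$ be the upper central series, and let $i$ be the largest index for which $k=[HZ_i:H]$ is finite. The group $HZ_{i+1}$ normalizes $HZ_i$, so it permutes the finitely many subgroups of index $k$ in $HZ_i$. Hence a finite index subgroup of $HZ_{i+1}$ normalizes $H$. But $[HZ_{i+1}:H]=\infty$.
\end{proof}

Below, $C$ denotes a constant which may change from line to line. It may depend on $\alpha$, $\Gamma$, $S$ and the given action, but not on the parameters $L$, $t$, $p$ that will appear.

\section{Conjugating Toward Isometries}

In this section $\rho$ is a $C^{1+\alpha}$ action of $\Gamma$ with no hyperbolic fixed point. We construct conjugates whose log-derivatives decay polynomially in the supremum norm and grow at most polynomially in the H\"older norm. Inequality \eqref{eq_interp} then finishes the job.

Choose $K\geq1$ with $\|\ell_s\|\leq K$ and $[\ell_s]_\alpha\leq K$ for all $s\in S$. Whenever we write $g=s_n\cdots s_1$, the $s_i$ are in $S$ and $n=|g|$, and we put $g_k=s_k\cdots s_1$. Thus $|g_k|=k$. For every interval $J$, the chain rule gives
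\begin{equation}\label{eq_distortion}
\osc_J\ell_g\leq K\sum_{k=0}^{n-1}|g_k(J)|^\alpha.
\end{equation}

We first need a rate for the subexponential growth of derivatives. The proof is a closing argument, using times selected as in Pliss's lemma \cite{Pl}. For the iterates of a single diffeomorphism of $I$, a better exponent is due to Borichev \cite{Bo}.

\begin{lemma}\label{lemma_rate}
Let $\gamma=\alpha/(1+\alpha)$. There is $C_1\geq1$ such that $\|\ell_g\|\leq C_1|g|^{1-\gamma}$ for all $g\in\Gamma$.
\end{lemma}

\begin{proof}
Since $\ell_g=-\ell_{g^{-1}}\circ g$, it suffices to bound $\ell_g$ from below. Let $g=s_n\cdots s_1$, and suppose $\ell_g(x)=-qn$ with $0<q\leq K$. Put $x_k=g_k(x)$ and $\sigma_k=\ell_{g_k}(x)+qk/2$. Then $\sigma_0=0$, $\sigma_n=-qn/2$, and $\sigma_{k+1}\geq\sigma_k-K$.

For each integer $i$ with $0\leq i\leq qn/(4K)$, let $j(i)$ be the last index at which $\sigma_{j(i)}\geq-2Ki$. Then $\sigma_k\leq\sigma_{j(i)}$ for all $k\geq j(i)$, and $\sigma_{j(i)}\leq-2Ki+K$. So if $i<i'$, then $\sigma_{j(i')}\leq\sigma_{j(i)}-1$ and $j(i')>j(i)$.

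Let $\delta=(q/(4K))^{1/\alpha}\leq1/4$. Fix $j=j(i)$, and let $J$ be the closed $\delta$-ball about $x_j$. We claim that
\[
\ell_{g_kg_j^{-1}}\leq\sigma_k-\sigma_j\leq 0\quad\text{on }J,\qquad\text{for } j\leq k\leq n.
\]
Suppose this holds for the indices smaller than $k$. Then the corresponding images of $J$ lie within $\delta$ of $x_j,\dots,x_{k-1}$, respectively. So on $J$ the function $\ell_{g_kg_j^{-1}}$ exceeds its value at $x_j$ by at most $(k-j)K\delta^\alpha=q(k-j)/4$. That value is $\sigma_k-\sigma_j-q(k-j)/2$, and the claim follows by induction.

Now take $k=j(i')$ with $i'>i$. The derivative of $g_kg_j^{-1}$ on $J$ is at most $e^{-1}<1/2$. If we had $\dist(x_j,x_k)\leq\delta/2$, this element would map $J$ into itself and would have a hyperbolic fixed point. So the points $x_{j(i)}$ are $\delta/2$-separated, and counting them gives $qn/(4K)\leq3/\delta$. Hence $q^{1+1/\alpha}\leq C/n$, that is, $q\leq Cn^{-\gamma}$.
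\end{proof}

Let $L\geq1$ be a real number, and put $A=C_1L^{1-\gamma}$. Let $W$ be the probability distribution on $\Gamma$ proportional to $\max(L-|g|,0)$. Define
\[
\bar u=\sum_{g\in\Gamma}W(g)\,\ell_g,\qquad\qquad b_g=\bar u+A\Bigl(3-\frac{|g|}{L}\Bigr).
\]
The function $\bar u$ is an average of the kind used in \cite{Na14}. It serves here only to position the ceilings $b_g$. Our conjugacy is given by
\begin{equation}\label{eq_u}
u=u_L=\sup_{g\in\Gamma}\,\min(\ell_g,b_g).
\end{equation}
We write $m=m_u$.

\begin{lemma}\label{lemma_shape}
We have $u\geq\ell_g$ for all $g\in B_L$, and in particular $u\geq0$. At each point, the supremum in \eqref{eq_u} is attained by an element of $B_{3L}$. Moreover $m(M)\leq CL^d$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma_rate}, $\|\bar u\|\leq A$. So for $|g|\leq L$ we have $b_g\geq A\geq\ell_g$, which gives the first statement. For $|g|>3L$ we have $b_g<\bar u\leq\max_{f\in B_L}\ell_f$, which gives the second. Therefore $e^u\leq\sum_{g\in B_{3L}}g'$. Each $g'$ has integral $1$, so the last statement follows from \eqref{eq_growth}.
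\end{proof}

Thus $u_L$ is $\alpha$-H\"older. On a compact range of $L$ it is the maximum of a fixed finite number of terms, so it depends continuously on $L$ in the supremum norm.

\begin{lemma}\label{lemma_sup}
For each $s\in S$, $\|s^*u-u\|\leq CL^{-\gamma}$.
\end{lemma}

\begin{proof}
By \eqref{eq_growth},
\[
\sum_{g\in\Gamma}|W(gs^{-1})-W(g)|\leq\frac{\#B_{L+1}}{(L/2)\,\#B_{L/2}}\leq\frac{C}{L}.
\]
Since $s^*\bar u=\sum_gW(gs^{-1})\ell_g$, Lemma \ref{lemma_rate} gives $\|s^*\bar u-\bar u\|\leq CL^{-\gamma}$. Hence for all $g\in\Gamma$,
\[
\|s^*b_g-b_{gs}\|\leq\|s^*\bar u-\bar u\|+A/L\leq CL^{-\gamma}.
\]
Now compare $s^*u=\sup_g\min(\ell_{gs},s^*b_g)$ with $u=\sup_g\min(\ell_{gs},b_{gs})$.
\end{proof}

The next lemma is the main estimate. The element which attains the maximum in \eqref{eq_u} may be longer than $L$, but none of its initial subwords can have reached the ceiling. So all the intervals along its path are accounted for in the measure $m$. The induction in the proof is in the style of Schwartz's distortion argument \cite{Sc}.

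\begin{lemma}\label{lemma_osc}
Let $J$ be an interval, and put $\theta=KL\,m(J)^\alpha$. If $\theta\leq1/12$, then $\osc_Ju\leq6\theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma_shape}, $|f(J)|\leq m(J)$ for every $f\in B_L$. So \eqref{eq_distortion} gives $\osc_J\ell_f\leq\theta$ for every $f\in B_L$. It follows that $\bar u$, and hence every ceiling, has oscillation at most $\theta$ on $J$.

Fix $x\in J$, and let $g=s_n\cdots s_1$ attain the supremum in \eqref{eq_u} at $x$, with $n\leq3L$. For $k<n$ we have
\[
b_{g_k}(x)>b_g(x)\geq u(x)\geq\min(\ell_{g_k}(x),b_{g_k}(x)),
\]
and therefore $\ell_{g_k}(x)<b_{g_k}(x)$.

We claim that $|g_k(J)|\leq2m(J)$ for all $k<n$. Suppose this holds for the indices smaller than $k$. Then \eqref{eq_distortion} gives $\osc_J\ell_{g_k}\leq6\theta$. So $b_{g_k}\geq\ell_{g_k}-7\theta$ throughout $J$, and hence $u\geq\ell_{g_k}-7\theta$ throughout $J$. Integrating, we get $|g_k(J)|\leq e^{7\theta}m(J)\leq2m(J)$. This proves the claim.

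By the claim and \eqref{eq_distortion}, $\osc_J\ell_g\leq6\theta$. So for every $y\in J$,
\[
u(y)\geq\min(\ell_g(y),b_g(y))\geq\min(\ell_g(x),b_g(x))-6\theta=u(x)-6\theta.
\]
Since $x$ and $y$ are arbitrary, the lemma follows.
\end{proof}

\begin{cor}\label{cor_bounds}
For $g\in\Gamma$ let $g^L=h_{u_L}\,g\,h_{u_L}^{-1}$. There is a constant $C_g$ such that for all $L\geq1$,
\[
\|\ell_{g^L}\|\leq C_gL^{-\gamma}\qquad\text{and}\qquad[\ell_{g^L}]_\alpha\leq C_gL^{1+d\alpha}.
\]
\end{cor}

\begin{proof}
Let $s\in S$ and $c=s^*u-u=u\circ s-u+\ell_s$. The first bound for $s$ is Lemma \ref{lemma_sup} together with Lemma \ref{lemma_density}(1). It implies $m(s(J))\leq Cm(J)$ for every interval $J$. Also $|J|\leq m(J)$, since $u\geq0$.

If $Lm(J)^\alpha$ is smaller than a suitable positive constant, then Lemma \ref{lemma_osc} applies to both $J$ and $s(J)$, and gives
\[
\osc_Jc\leq CL\,m(J)^\alpha.
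\]
Otherwise the same inequality holds because $\osc_Jc\leq2\|c\|\leq C$. Finally $m(J)=m(M)|h_u(J)|\leq CL^d|h_u(J)|$. This proves the second bound for $s$. The maps $s^L$ are uniformly Lipschitz, so both bounds pass to any fixed $g$ by the chain rule.
\end{proof}

\begin{thm}\label{thm_conj}
Let $\rho$ be a $C^{1+\alpha}$ action of $\Gamma$ with no hyperbolic fixed point. There are $k_t\in\Diff_+^{1+\alpha}(M)$, $t\geq0$, with $k_0=\id$, such that $(k_t\rho k_t^{-1})$ is a bounded path which converges to $\rho^{\iso}$ as $t\to\infty$, in the $C^{1+\beta}$-topology for every $0<\beta<\beta_0(\alpha,d)$. Conversely, if an action has $C^1$-conjugates converging to an isometric action in the $C^1$-topology, then it has no hyperbolic fixed point.
\end{thm}

\begin{proof}
Take $k_t=h_{tu_1}$ for $0\leq t\leq1$, and $k_t=h_{u_t}$ for $t\geq1$. The path is bounded by Lemma \ref{lemma_density}(2). By Corollary \ref{cor_bounds} and \eqref{eq_interp},
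\[
[\ell_{g^L}]_\beta\leq 2C_g\,L^{-\gamma(1-\beta/\alpha)+(1+d\alpha)\beta/\alpha}.
\]
The exponent is negative exactly when $\beta<\alpha\gamma/(\gamma+1+d\alpha)=\beta_0(\alpha,d)$. We also have $\|\ell_{g^L}\|\to0$. On $I$ this forces $g^L\to\id$ uniformly. On $\Sone$ it forces the oscillation of the displacement of $g^L$ to tend to $0$, so $g^L$ converges uniformly to the rotation with the same rotation number as $g$.

The converse holds because the derivative at a fixed point is invariant under $C^1$ conjugacy.
\end{proof}

\section{Removing Hyperbolic Fixed Points}

Now let $\rho$ be any $C^{1+\alpha}$ action of $\Gamma$. Let $P$ be its set of hyperbolic fixed points, and assume $P\neq\emptyset$. The set $P$ is $\Gamma$-invariant, and it may be infinite. We will make all of its points parabolic at once. The idea of doing so by a conjugacy which is not differentiable comes from \cite{Na14} (see also \cite{EN21}). What we have to add is a H\"older bound that is uniform over $P$.

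\begin{lemma}\label{lemma_finite}
There is a nilpotent normal subgroup $N$ of finite index in $\Gamma$ which fixes $P$ pointwise.
\end{lemma}

\begin{proof}
Let $N_0$ be a nilpotent normal subgroup of finite index, and let $p\in P$. Let $H$ be the stabilizer of $p$ in $N_0$, and define a homomorphism $\chi:H\to\R$ by $\chi(f)=\ell_f(p)$. Passing to a power of an element which is hyperbolic at $p$, we find $f_0\in H$ with $\chi(f_0)\neq0$.

Suppose $g\in N_0$ normalizes $H$. Then every $f\in H$ fixes $g^n(p)$, and $\ell_f(g^n(p))=\chi(g^{-n}fg^n)$. Since $N_0$ is nilpotent, conjugation by $g$ acts unipotently on $\Hom(H,\R)$. So this quantity is a polynomial in $n$. It is bounded by $\|\ell_f\|$, hence constant. Thus $g(p)$ is a fixed point of $f_0$ with the same derivative as $p$.

Such fixed points form a compact discrete set, so there are finitely many. Hence $H$ has finite index in its normalizer, and by Lemma \ref{lemma_normalizer} it has finite index in $N_0$. We have shown that every point of $P$ has a finite orbit.

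Let $N$ be the subgroup of $N_0$ which fixes one of these orbits pointwise. It is normal and of finite index in $\Gamma$. Each element of $N$ has a fixed point, so all its periodic points are fixed. Therefore $N$ fixes $P$ pointwise.
\end{proof}

Fix a finite symmetric generating set $S_0$ of $N$. Choose $K\geq 1$ bounding $\|\ell_s\|$ and $[\ell_s]_\alpha$ for all $s\in S\cup S_0$. For $p\in P$ put
\[
\mu_p=\max_{f\in S_0}|\ell_f(p)|\in(0,K].
\]
The next lemma is a quantitative and equivariant form of Sternberg's linearization \cite{St}, in its well-known $C^{1+\alpha}$ version.

\begin{lemma}\label{lemma_charts}
There are a constant $D\geq2$ and, for each $p\in P$, a neighborhood $\Omega_p$ of $p$ and an increasing $C^1$ diffeomorphism $w_p$ from $\Omega_p$ onto $\R$ (onto a closed half-line if $p\in\partial M$), with $w_p(p)=0$ and the following properties. Write
\[
V_p(a)=\{x\in\Omega_p:|w_p(x)|\leq a\},\qquad v_p=\log w_p'-\log w_p'(p).
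\]
\begin{enumerate}
\item For all $g\in\Gamma$ we have $g(\Omega_p)=\Omega_{g(p)}$ and $w_{g(p)}\circ g=e^{\tau(g,p)}w_p$ for some $\tau(g,p)\in\R$.
\item For $s\in S$ we have $|\tau(s,p)|\leq\min(C\mu_p,\log D)$.
\item The intervals $V_p(2D^3)$ are pairwise disjoint and have length at most $C\mu_p^{1/\alpha}$. On $V_p(2D^3)$ we have $w_p'\leq C\mu_p^{-1/\alpha}$, $\|v_p\|\leq C$, and $[v_p]_\alpha\leq C/\mu_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in N$ satisfy $\lambda=f'(p)<1$. Let $\Omega_p$ be the interval of points whose forward $f$-orbit converges to $p$. These orbits converge exponentially fast and $\ell_f$ is H\"older, so the series
\begin{equation}\label{eq_series}
v_p=\sum_{k\geq0}\bigl(\ell_f\circ f^k-\ell_f(p)\bigr)
\end{equation}
converges locally uniformly on $\Omega_p$. Hence $z_p=\lim_n\lambda^{-n}(f^n-p)$ exists, with $z_p'=e^{v_p}$ and $z_p\circ f=\lambda z_p$. In particular $z_p$ maps $\Omega_p$ onto $\R$ or onto a half-line. The chart $w_p$ will be a constant multiple of $z_p$.

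We show that every $g\in N$ is linear in the chart $z_p$. Put $a_0=g$ and $a_{j+1}=f^{-1}a_j^{-1}fa_j$. These elements fix $p$, they are trivial for large $j$, and $a_j'(p)=1$ for $j\geq1$. If $a_{j+1}$ is the identity on $\Omega_p$, then $f^na_j=a_jf^n$ on $\Omega_p$ for all $n\geq0$. It follows that $a_j(\Omega_p)\subseteq\Omega_p$ and $z_p\circ a_j=a_j'(p)z_p$. For $j\geq 1$ this says that $a_j$ is the identity on $\Omega_p$. By descending induction, $z_p\circ g=g'(p)z_p$.

Consequently $\Omega_p$ and $z_p$ do not depend on the choice of the contraction $f\in N$. For $g\in\Gamma$ we may therefore compute $\Omega_{g(p)}$ and $z_{g(p)}$ using $gfg^{-1}$. We find
\[
g(\Omega_p)=\Omega_{g(p)},\qquad z_{g(p)}\circ g=g'(p)z_p.
\]

Next choose $f\in S_0$ with $\ell_f(p)=-\mu_p$. Let $U_p$ be the closed ball about $p$ of radius $r_p=(\mu_p/(4K))^{1/\alpha}$. On $U_p$ we have $f'\leq e^{-\mu_p/2}$. So $U_p\subseteq\Omega_p$, and \eqref{eq_series} gives
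\[
[v_p]_\alpha\leq\frac{K}{1-e^{-\alpha\mu_p/2}}\leq\frac{C}{\mu_p},\qquad\|v_p\|\leq C\qquad\text{on }U_p.
\]
All points of $P$ are fixed by $f$, so $U_p$ contains no point of $P$ other than $p$. Hence the closed balls of radius $r_p/2$ about the points $p\in P$ are pairwise disjoint.

It remains to normalize the charts. Let $T$ be a set of representatives for the cosets of $N$. For $t\in T$ and $f\in S_0$ we have $\ell_f(t(p))=\ell_{t^{-1}ft}(p)$, and $t^{-1}ft$ has bounded length with respect to $S_0$. So the numbers $\mu_q$, for $q$ in the orbit of $p$, are comparable up to a uniform constant. Let $\bar\mu_p$ be the smallest of them. With $\varepsilon_0>0$ still to be chosen, put
\[
\xi=\frac{1}{\#T}\sum_{t\in T}\ell_t,\qquad w_p=\frac{e^{\xi(p)}}{\varepsilon_0\,\bar\mu_p^{1/\alpha}}\,z_p.
\]
Then (1) holds with $\tau(g,p)=\ell_g(p)+\xi(g(p))-\xi(p)$.

For $s\in S$ write $ts=f_{t,s}\,\tilde t$, where $f_{t,s}\in N$ and $t\mapsto\tilde t$ is a permutation of $T$. Then
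\[
\tau(s,p)=\frac{1}{\#T}\sum_{t\in T}\bigl(\ell_{ts}(p)-\ell_t(p)\bigr)=\frac{1}{\#T}\sum_{t\in T}\ell_{f_{t,s}}(\tilde t(p)).
\]
So $|\tau(s,p)|\leq C\mu_p\leq CK$, and (2) holds for a suitable $D$ which does not depend on $\varepsilon_0$. Finally take $\varepsilon_0$ so small that $V_p(2D^3)$ lies within $r_p/2$ of $p$, for every $p$. This gives (3).
\end{proof}

We record two consequences. Differentiating (1) gives
\begin{equation}\label{eq_v}
v_{g(p)}\circ g-v_p=\ell_g(p)-\ell_g\qquad\text{on }\Omega_p.
\end{equation}
And by (3), every $C^1$ function $\varphi$ on $\R$ satisfies
\begin{equation}\label{eq_scale}
[\varphi\circ w_p]_\alpha\leq C(\|\varphi\|+\|\varphi'\|)/\mu_p\qquad\text{on }V_p(2D^3).
\end{equation}

\begin{thm}\label{thm_remove}
Every $C^{1+\alpha}$ action $\rho$ of $\Gamma$ is joined, by a bounded path of actions topologically conjugate to $\rho$, to an action with no hyperbolic fixed point.
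\end{thm}

\begin{proof}
We may assume $P\neq\emptyset$. First we make the charts affine near $P$, and then we slow down the dynamics in these charts.

\smallskip
\emph{Step 1.} Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $[-D^2,D^2]$, and supported in $(-2D^2,2D^2)$. Let $u=(\zeta\circ w_p)\,v_p$ on each $V_p(2D^3)$, and let $u=0$ elsewhere. This is a bounded Borel function.

Let $s\in S$. By Lemma \ref{lemma_charts}, $u\circ s-u$ vanishes outside the intervals $V_p(2D^3)$ and on their boundaries. On $V_p(2D^3)$, with $\tau=\tau(s,p)$, equation \eqref{eq_v} gives
\[
u\circ s-u=\zeta(e^\tau w_p)\cdot\bigl(\ell_s(p)-\ell_s\bigr)+v_p\cdot\bigl(\zeta(e^\tau w_p)-\zeta(w_p)\bigr).
\]
In each of the two products, the first factor has supremum at most $C$ and seminorm at most $C/\mu_p$. The second factor has supremum at most $C\mu_p$ and seminorm at most $C$. Here we use Lemma \ref{lemma_charts}, inequality \eqref{eq_scale}, and the fact that $\zeta(e^\tau\,\cdot)-\zeta$ has $C^1$ norm at most $C|\tau|$. So $[u\circ s-u]_\alpha\leq C$ on each of these intervals, and by gluing on all of $M$.

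Since $s^*(tu)-tu=\ell_s+t(u\circ s-u)$, Lemma \ref{lemma_density}(2) shows that $(h_{tu}\rho h_{tu}^{-1})_{0\leq t\leq1}$ is a bounded path. On $V_p(D^2)$ the derivative of $h_u$ is a constant multiple of $w_p'$. We now transport the action and the charts by $h_u$, keeping the same notation. Parts (1) and (2) of Lemma \ref{lemma_charts} still hold, and the intervals $V_p(2D^3)$ are still disjoint. Inequality \eqref{eq_scale} still holds because $h_u$ is bi-Lipschitz. In addition, each $w_p$ is now affine on $V_p(D^2)$.

\smallskip
\emph{Step 2.} Let $\eta:\R\to[0,1]$ be smooth, vanishing only at $0$, and equal to $1$ outside $(-1,1)$. For $0\leq t\leq1$, let $(\Phi_t^\tau)_{\tau\in\R}$ be the flow of the vector field
\[
\bigl(1-t+t\eta(w)\bigr)\,w\,\frac{\partial}{\partial w}.
\]
Define $\psi_t(0)=0$ and $\psi_t(\pm e^\tau)=\Phi_t^\tau(\pm1)$. Then $\psi_t$ is a homeomorphism of $\R$ which is the identity outside $(-1,1)$ and a smooth diffeomorphism away from $0$. It satisfies $\psi_t(e^\tau w)=\Phi^\tau_t(\psi_t(w))$, and $\psi_0=\id$. Let $\Psi_t$ be the homeomorphism of $M$ which equals $w_p^{-1}\psi_tw_p$ on each $V_p(1)$ and is the identity elsewhere.

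For $|\tau|\leq\log D$, the diffeomorphism $\kappa_{t,\tau}=e^{-\tau}\Phi_t^\tau$ is the identity outside $(-D,D)$. The function $\log\kappa_{t,\tau}'(w)$ is smooth in $(t,\tau,w)$ and vanishes for $\tau=0$. So its $C^1$ norm in $w$ is at most $C|\tau|$. By Lemma \ref{lemma_charts}, for $s\in S$ we have
\[
\Psi_t\,s\,\Psi_t^{-1}=s\circ k_t,
\]
where $k_t=w_p^{-1}\kappa_{t,\tau(s,p)}w_p$ on each $V_p(D)$ and $k_t$ is the identity elsewhere.

Let $c_t=\log\kappa'_{t,\tau(s,p)}\circ w_p$ on each $V_p(D)$, and let $c_t=0$ elsewhere. By \eqref{eq_scale} and gluing, $[c_t]_\alpha\leq C$. Moreover $t\mapsto c_t$ is continuous in the supremum norm. The charts are affine on $V_p(D)$, and $k_t$ maps each $V_p(D)$ onto itself, so $|k_t(J)|=\int_Je^{c_t}\,dx$ for every interval $J$. Hence $k_t\in\Diff_+^{1+\alpha}(M)$ with $\ell_{k_t}=c_t$. Therefore conjugation by $\Psi_t$, $0\leq t\leq1$, gives a bounded path.

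\smallskip
It remains to check that the final action has no hyperbolic fixed point. Return to the original coordinate, and let $G=\Psi_1h_u$. Suppose $g(x)=x$. We must show that $GgG^{-1}$ has derivative $1$ at $G(x)$, and after passing to a power we may assume $g\in N$. There are three cases.
\begin{itemize}
\item If $x\in P$, then near $G(x)$ the map $GgG^{-1}$ is affinely conjugate to $\Phi_1^{\tau(g,x)}$. The latter has derivative $1$ at $0$, because $\eta(0)=0$.
\item If $x\in\overline P\setminus P$, then $G(x)$ is a limit of other fixed points of $GgG^{-1}$. So the derivative there is $1$.
\item If $x\notin\overline P$, then some neighborhood of $x$ misses $P$ and meets only finitely many of the disjoint intervals $V_p(2D^3)$. So $G$ is a $C^1$ diffeomorphism near $x$, and the derivative equals $g'(x)=1$. \qedhere
\end{itemize}
\end{proof}

\section{Computing Path Components}

\begin{thm}\label{thm_main}
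Let $\Gamma$ be a finitely generated virtually nilpotent group of growth degree $d$, let $0<\alpha\leq1$, and let $\rho$ be a $C^{1+\alpha}$ action of $\Gamma$ on $M$. There is a path $(\rho_t)_{0\leq t\leq1}$ of $C^{1+\alpha}$ actions from $\rho$ to $\rho^{\iso}$ which is continuous in the $C^{1+\beta}$-topology for every $0<\beta<\beta_0(\alpha,d)$. For $t<1$, the action $\rho_t$ is topologically conjugate to $\rho$.
\end{thm}

\begin{proof}
Follow the path of Theorem \ref{thm_remove}. Then follow the path which Theorem \ref{thm_conj} provides for its endpoint, reparametrized by a half-open interval. Topological conjugacy preserves rotation numbers, so the limit is $\rho^{\iso}$. Both paths are bounded, and hence continuous in the $C^{1+\beta}$-topology.
\end{proof}

\begin{cor}\label{cor_main}
Let $0<\beta<\beta_0(\alpha,d)$, and give the space of $C^{1+\alpha}$ actions of $\Gamma$ on $M$ the $C^{1+\beta}$-topology.
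\begin{enumerate}
\item If $M=I$, the space is path-connected.
\item If $M=\Sone$, two actions lie in the same path component if and only if their rotation numbers lie in the same component of $\Hom(\Gamma,\Sone)$.
\item If $\Gamma=\Z^d$, the space is path-connected for both choices of $M$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate from Theorem \ref{thm_main}. For (2), the map $\rho\mapsto\rho^{\iso}$ to $\Hom(\Gamma,\Sone)$ is continuous, and each $\rho$ is joined to $\rho^{\iso}$. The components of the compact Lie group $\Hom(\Gamma,\Sone)$ are path-connected, and a path in this group is a continuous path of actions. Part (3) follows, since $\Hom(\Z^d,\Sone)$ is a torus.
\end{proof}

\begin{rem}
By a theorem of Navas \cite[\S4.2.3]{Na11}, a finitely generated subgroup of $\Diff_+^{1+\alpha}(I)$ with no free subsemigroup on two generators is virtually nilpotent. So on the interval, Theorem \ref{thm_main} applies to the image of every $C^{1+\alpha}$ action of a finitely generated group of subexponential growth.
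\end{rem}

We turn to the case $\beta=\alpha$. The obstruction here is not dynamical, since the isolated actions below are $C^{1+\alpha}$-conjugate to smooth ones. It comes from the discontinuity of composition in the H\"older norm.

\begin{thm}\label{thm_isolated}
Let $0<\alpha<1$ and $d\geq2$. The space of $C^{1+\alpha}$ actions of $\Z^d$ on $M$ has an isolated point in the $C^{1+\alpha}$-topology.
\end{thm}

\begin{proof}
If $M=\Sone$, let $a_1,\dots,a_d$ be distinct non-trivial rotations. If $M=I$, let them be distinct non-trivial elements of the flow of $x(1-x)\frac{\partial}{\partial x}$. In both cases, any diffeomorphism sufficiently $C^1$-close to some $a_i$, or to some $a_ja_i^{-1}$ with $i\neq j$, has no fixed point in the interior of $M$.

Let $(x_n)_{n\geq1}$ be dense in $M$, let $\lambda_n=2^{-n^2}$, and put
\[
U=\sum_{n\geq1}U_n,\qquad U_n(x)=\lambda_n^\alpha\max\Bigl(1-\frac{\dist(x,x_n)}{\lambda_n},\,0\Bigr).
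\]
For every interval $J$ we have $\osc_JU_n\leq\min(\lambda_n^\alpha,|J|\lambda_n^{\alpha-1})$. Summing over $n$ shows that $[U]_\alpha<\infty$. The same bound shows that
\begin{equation}\label{eq_small}
\osc_{J_n}(U-U_n)=o(\lambda_n^\alpha)\qquad\text{whenever }|J_n|=O(\lambda_n).
\end{equation}
The maps $f_i=h_U^{-1}a_ih_U$ generate a $C^{1+\alpha}$ action of $\Z^d$. Each $\ell_{f_i}$ differs from $U-U\circ f_i$ by the Lipschitz function $\ell_{a_i}\circ h_U$.

Suppose $\tilde f_1,\dots,\tilde f_d$ commute and $\Delta_\alpha(\tilde f_i,f_i)<\varepsilon$ for all $i$. Fix $i\neq j$, and write $f,g,\tilde f,\tilde g$ for $f_i,f_j,\tilde f_i,\tilde f_j$. Commutation gives
\[
\ell_{\tilde f}\circ\tilde g+\ell_{\tilde g}=\ell_{\tilde g}\circ\tilde f+\ell_{\tilde f}.
\]
Replace $\ell_{\tilde f}$ by $U-U\circ f$ and $\ell_{\tilde g}$ by $U-U\circ g$, and compose with $f^{-1}$. We obtain
\begin{align*}
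U={}&U\circ\tilde ff^{-1}-U\circ\tilde gf^{-1}+U\circ gf^{-1}\\
&-U\circ g\tilde ff^{-1}+U\circ f\tilde gf^{-1}+E_1+E_2,
\end{align*}
where $E_1$ is Lipschitz and $[E_2]_\alpha\leq C\varepsilon$.

Take $\varepsilon$ so small that $C\varepsilon<1$, and that the last four of the five diffeomorphisms on the right have no interior fixed point. This is possible because each of them is $C^1$-close to $gf^{-1}$ or to $g$.

If $\tilde f\neq f$, there is an interior point $y$ which is moved by all five. Pass to a subsequence with $x_n\to y$, and let $J_n=[x_n,x_n+\lambda_n]$. For large $n$, the five images of $J_n$ have length $O(\lambda_n)$ and miss the support of $U_n$. By \eqref{eq_small}, the oscillation of the right side on $J_n$ is at most $(C\varepsilon+o(1))\lambda_n^\alpha$. But $\osc_{J_n}U_n=\lambda_n^\alpha$, so the oscillation of the left side is at least $(1-o(1))\lambda_n^\alpha$. This is a contradiction. Hence $\tilde f_i=f_i$ for every $i$.
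\end{proof}

So for $d\geq 2$ and $\alpha<1$, the space of $C^{1+\alpha}$ actions of $\Z^d$ is path-connected in the $C^{1+\beta}$-topology when $\beta<\beta_0(\alpha,d)$, and it is disconnected when $\beta=\alpha$. The removal of hyperbolic fixed points in Theorem \ref{thm_remove} is continuous for every $\beta<\alpha$. The restriction $\beta<\beta_0$ comes only from the two exponents in Corollary \ref{cor_bounds}.

\begin{question}
Is the space of $C^{1+\alpha}$ actions of $\Z^d$ on $M$ path-connected in the $C^{1+\beta}$-topology for every $\beta<\alpha$?
\end{question}

\end{document}
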